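# The optimal update time of succinct set reconciliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a linear sketch for reconciling sets that differ in at most $d$ keys from a universe of size $V$. It uses $(1+\varepsilon)\mathrm{OPT}+o(d)$ bits, where $\mathrm{OPT}$ is the counting bound. Updates take $O(\log(1/\varepsilon))$ time, decoding takes $O(d\log(1/\varepsilon))$ time, and $\varepsilon$ may be polynomially small in $d$. We also prove a matching update lower bound that allows adaptive, nonlinear and history-dependent algorithms. For $V=d^{1+\Theta(1)}$, for example, $\mathrm{OPT}+o(d)$ bits are achievable with $O(\log\log V)$ update time, and $\Omega(\log\log V)$ time is necessary even for $\mathrm{OPT}+O(d)$ bits.

## 1. Introduction

Two parties maintain sketches of sets $A,B\subseteq[V]=\{0,\dots,V-1\}$ under insertions and deletions. Whenever $|A\triangle B|\le d$, where $d\le V/2$, the sketches should determine the difference.

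In the *signed* version ($\kappa=2$), the decoder outputs $A\setminus B$ and $B\setminus A$. In the *binary* version ($\kappa=1$), it outputs $A\triangle B$. A linear sketch recovers $\mathbf 1_A-\mathbf 1_B$ over $\mathbb Z$ or $\mathbb F_2$, respectively. With logarithms to base 2, put
$$\Lambda=\log(V/d),\qquad \mathrm{OPT}=\log\Big(\kappa^d\tbinom Vd\Big),\qquad\text{so that}\quad d\Lambda\le\mathrm{OPT}\le d(\Lambda+3).$$
By counting, a linear sketch with success probability $1/2$ needs at least $\mathrm{OPT}-1$ bits.

### Previous results

| Scheme | Bits | Update time | Decoding time |
|---|---|---|---|
| XYZ-Sketch, Xu et al. [1] | $(1+\varepsilon)d\log V$ | $O(\log\frac1\varepsilon)$ | $O(d\log V\log^{3/2}\frac1\varepsilon)$ expected |
| Klausen, Pagh, Walzer [2] | $(1+\varepsilon)d\lceil\log 3V\rceil$ | $O(\log\frac1\varepsilon)$ | $O(d\log\frac1\varepsilon)$ expected |
| The same, for $V\ge d^{1+\Omega(1)}$ | $(1+\varepsilon)\mathrm{OPT}$ | $O(\varepsilon^{-3})$ | $O(d\varepsilon^{-3})$ expected |
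| Liu, Xu, Yang, Zhou [3] (binary) | $\mathrm{OPT}+O(d)+\log^{O(1)}V$ | $\log^{O(1)}V$ | $d\,e^{O((\log\log V)^2)}$ |
| **Theorem 1** | $(1+\varepsilon)\mathrm{OPT}+o(d)$ | $O(\log\frac1\varepsilon)$ | $O(d\log\frac1\varepsilon)$ |
| **Corollary 3**, for $\log V\le d^{1/200}$ | $\mathrm{OPT}+o(d)$ | $O(\log\log V)$ | $O(d\log\log V)$ |

In [1] and [2], $\varepsilon$ is a fixed constant. Both [1] and [3] use ideal public randomness, including random permutations, while [2] uses explicit hash functions. The row for [3] is for polynomially small failure probability.

An $\Omega(\log(1/\varepsilon))$ update lower bound was known in two restricted models. The model of [1] requires each key to have predetermined write locations and the state to depend only on the current set. The model of [2] covers peeling-based sketches. Xu et al. ask what happens outside their model.

### New results

We use a word RAM with $\Theta(\log V)$-bit words, multiplication and division.

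**Theorem 1.** Fix an integer $C\ge1$. Let $d$ be sufficiently large in terms of $C$, let $V\ge2d$, and let $d^{-1/100}\le\varepsilon\le1/2$. In both versions there is a randomized linear sketch with the following properties.

1. It occupies at most $(1+\varepsilon)\mathrm{OPT}+d/(\log d)^{1/4}$ bits, including all hash functions and tables.
2. Updates take $O(\log(1/\varepsilon))$ worst-case time.
3. Decoding takes $O(d\log(1/\varepsilon))$ worst-case time.
4. Every fixed difference of size at most $d$ is recovered with probability at least $1-d^{-C}$.

The implied constants depend only on $C$.

For the lower bound, a *maintained sketch* is an array of $M$ words of $w$ bits. Its content after a legal sequence of insertions and deletions is an **arbitrary function** of that sequence and a random string $\omega$.

The sketch has *error at most $\delta$* if the following holds for every legal sequence, with final set $A$, and every $B\subseteq A$ with $|A\setminus B|\le d$: a decoder given the sketch, $B$ and $\omega$ outputs $A$ with probability at least $1-\delta$. Every reconciliation sketch fits this definition, because such a decoder can build the sketch of $B$ itself.

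**Theorem 2.** There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\max\{1/w,1/\Lambda,1/d\}\le\varepsilon\le\varepsilon_0$. Suppose a maintained sketch has $Mw\le(1+\varepsilon)\mathrm{OPT}$ and error at most $\varepsilon$. Then some update in some legal sequence changes, in expectation, at least
$$\frac{\Lambda}{w}\Big(\ln\frac1\varepsilon-O\big(\ln\ln\tfrac1\varepsilon\big)\Big)$$
words. The expected amortized number of changed words per update is at least half this quantity.

In particular, this is a cell-probe lower bound. Its leading constant is best possible. For $V=2^w$ and large $w$, XYZ-Sketch with both of its parameters equal to $k$ changes $k^2+O(k)$ words per update and has asymptotic overhead $e^{-k^2+O(k\log k)}$ [1].

**Corollary 3.** Suppose $\log V\le d^{1/200}$, and require failure probability at most $1/d$.

1. A sketch of $\mathrm{OPT}+O(d/(\log d)^{1/4})$ bits supports updates in $O(\log\log V)$ time and decoding in $O(d\log\log V)$ time.
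2. Suppose also that $V\ge d^{1+\alpha}$ for a fixed $\alpha>0$. For $1/\log V\le\varepsilon\le1/2$, the optimal update time with $(1+\varepsilon)\mathrm{OPT}$ bits is $\Theta(\log(1/\varepsilon))$. With $\mathrm{OPT}+O(d)$ bits it is $\Theta(\log\log V)$.

*Proof.* For part 1, take $\varepsilon=1/\log^2V$ in Theorem 1. In part 2 we have $\varepsilon\,\mathrm{OPT}=\Omega(d)$, so Theorem 1 with $\varepsilon/2$ gives the first upper bound, and part 1 gives the second. Since $\Lambda$ and $w$ are both $\Theta(\log V)$, Theorem 2 applies with a constant multiple of $\varepsilon$, or of $1/\log V$ for the last statement. If that multiple exceeds $\varepsilon_0$, the required bound is the trivial $\Omega(1)$. ∎

**Scope.** We do not treat general multiplicities, as [2] does, or exponentially small failure probabilities, as [3] does. Our lower bound uses deletions, whereas the restricted bound of [1] does not. The constants in our construction are not meant to be practical.

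### Ideas and credit

The sketch alternates two reductions. *Lifting* first recovers a short identifier for each differing key. The remaining bits then solve a known sparse triangular system, so they need no checksums. *Splitting* distributes the keys among much smaller instances and repairs the few failures. After five reductions, table lookup suffices.

Splitting combines several known techniques: backyard sketches [2, 5], split-and-share [6], and Feistel-type quotienting as in [7]. The fact that values at known positions are cheap to recover is also used in [3].

Our triangular systems use spatial coupling [8, 9]. We need them at length $\mathrm{poly}(1/\varepsilon)$. We prove this by combining Sellke's threshold construction [10] with a potential argument in the style of [11].

The lower bound shows that a nearly optimal sketch carries little information about its history, and then compares many possible continuations of one state. Li, Liang, Yu and Zhou [12] proved a bound of the same shape for dictionaries that are assumed to be strongly history-independent.

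## 2. Standard tools

An $\ell$-bit *counter* is an element of $\mathbb Z/2^\ell\mathbb Z$ in the signed version, and of $\mathbb F_2^\ell$ in the binary version. In the binary version, an integer added to a counter is read as a bit string and all signs are $+1$. Every counter has $O(\log V)$ bits, and counters are packed consecutively.

### Hashing

An *$r$-wise hash* into $\mathbb Z_R$, for $R\le V$, is a random polynomial of degree less than $r$ over a prime field of size between $V^2$ and $2V^2$, with values reduced modulo $R$. Its values are $r$-wise independent. Each residue has probability at most $(1+1/V)/R$. For constant $r$, it takes $O(1)$ words and $O(1)$ evaluation time.

We use two published results.

* **Bellare and Rompel [13].** Let $Z$ be a sum of $r$-wise independent variables in $[0,1]$, with $r\ge4$ even. Then $\Pr[|Z-\mathbb EZ|\ge a]\le8\big((r\,\mathbb EZ+r^2)/a^2\big)^{r/2}$.
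* **Pagh and Pagh [14].** For every constant $c$, every $N$, and $\ell=O(\log V)$, there is a random function $[V]\to[2^\ell]$ stored in $O(N)$ words and evaluated in $O(1)$ time. On each fixed set of at most $N$ keys, its values are within total variation distance $O(N^{-c})$ of independent uniform values.

### Peeling

Suppose each *item* has a set of *cells*. Peeling repeatedly removes an item that has a cell shared with no other remaining item. The family is *peelable* if every item is removed. This does not depend on the order of removals, and it is inherited by subfamilies.

Suppose the family is known and peelable, and each cell stores the sum of unknown values attached to its items. Then peeling recovers all the values, in time linear in the number of cells and incidences.

**Lemma 4.** Let $r\ge3$. Suppose at most $D$ items each choose an independent uniform cell in each of $r$ tables of size at least $64D$. The family is peelable with probability at least $1-D^{2-r}$.

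*Proof.* If peeling stops with $j$ items left, then $j\ge2$ and these items occupy at most $j/2$ cells in each table. So in each table, at least $j/2$ of them land in the cell of an earlier one. For $j$ given items and one table, this has probability at most
$$2^j(j/64D)^{j/2}=(j/16D)^{j/2}=:\pi_j.$$
We have $\binom Dj\le\pi_j^{-2}$ and $\sum_{j=2}^D\pi_j\le\sum_{j\ge2}\frac{j}{16D}4^{2-j}\le1/D$. The failure probability is therefore at most $\sum_j\pi_j^{r-2}\le D^{2-r}$. ∎

The next lemma is the usual invertible Bloom lookup table [4].

**Lemma 5 (repair).** Fix an integer $c\ge1$, and let $2\le D\le U\le V$. There is a linear sketch with $O(D\log U)$ counter bits, $O(D)$ words of hash functions, $O(1)$ update time and $O(D)$ decoding time. It recovers each fixed vector on $[U]$ with at most $D$ nonzero entries, all in $\{\pm1,\pm2\}$, with probability $1-O(D^{-c})$.

*Proof.* Use $c+2$ tables whose size is the least power of two that is at least $64D$. For a vector $e$, each cell stores
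$$(s_0,s_1,s_2)=\sum_x e(x)\,(1,x,\varphi(x)),$$
summed over the keys hashed to that cell. The counters have $\ell=\lceil(c+4)\log U\rceil$ bits, and $\varphi:[U]\to[2^\ell]$ is another hash function. Assume first that all hash functions are fully random.

A cell *passes* if $s_0\in\{\pm1,\pm2\}$, $s_1=s_0x$ for some $x\in[U]$ (necessarily unique), and $s_2=s_0\varphi(x)$. The decoder tests every cell. When a cell passes, it outputs the entry $s_0$ at $x$, subtracts this entry from the sketch, and retests the affected cells.

Empty cells fail the test, and cells with one key pass with the right answer. Consider the ideal run in which only those cells pass. It succeeds with probability at least $1-D^{-c}$ by Lemma 4. It makes $O(D)$ tests, whose cell contents and candidates $x$ do not depend on $\varphi$.

For a cell with at least two keys, the last condition is a nontrivial linear equation in the values of $\varphi$, with coefficients of absolute value at most 4. It holds with probability at most $4\cdot2^{-\ell}$. So the real run equals the ideal run with probability $1-O(D^{-c})$.

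This argument evaluates each hash function on $O(D)$ keys chosen independently of that function. Hence the functions of [14] suffice. ∎

## 3. Nearly perfect peeling at polynomial length

**Proposition 6.** Let $n$ be sufficiently large and $n^{-1/6}\le\varepsilon\le1/10$. There is a distribution on subsets of a set of $(1+O(\varepsilon))n$ cells such that every subset has size $O(\log(1/\varepsilon))$, and $n$ independent samples are peelable with probability at least $1-1/n$.

Throughout this section, put
$$k=\lceil40\ln(1/\varepsilon)\rceil,\qquad W=\lceil k/\varepsilon\rceil,\qquad\eta=\varepsilon/k,\qquad c=1+5\varepsilon.$$
For a sequence $x:\mathbb Z\to[0,\infty)$, define
$$b_v=\frac{k}{cW}\sum_{j=0}^{W-1}x_{v-j},\qquad y_v=e^{-b_v},\qquad a_u(x)=\frac kW\sum_{j=0}^{W-1}y_{u+j}.$$

**Lemma 7.** Suppose $x_u=0$ for $u\le0$ and $x_u\le\eta+e^{-a_u(x)}$ for $u\ge1$. Then $x_u\le\varepsilon/2$ for all $u$.

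*Proof.* Let $\Phi(x)_u=\eta+e^{-a_u(x)}$ for $u\ge1$, and $\Phi(x)_u=0$ otherwise. The map $\Phi$ is order-preserving and continuous under pointwise convergence. It maps nondecreasing sequences to nondecreasing sequences. Its iterates from $(1+\eta)\mathbf 1_{u\ge1}$ therefore decrease to a nondecreasing fixed point $z\ge x$.

From now on $a,b,y$ refer to $z$. Put $q_0=0$ and $q_u=e^{-a_u}$ for $u\ge1$. All these sequences are monotone and bounded. Their limits at $+\infty$ satisfy
$$cb_\infty=kz_\infty,\qquad q_\infty=e^{-ky_\infty}.$$

Consider the identity
$$z_uy_{u+j}-z_{u-1}y_{u+j-1}=(z_u-z_{u-1})y_{u+j}-z_{u-1}(y_{u+j-1}-y_{u+j}).$$
Sum it over $u\in\mathbb Z$ and $0\le j<W$, and multiply by $k/W$. The left side telescopes, giving
$$kz_\infty y_\infty=\sum_{u\ge1}(z_u-z_{u-1})a_u-c\sum_{v\ge1}(y_{v-1}-y_v)b_{v-1}.\tag{1}$$

Let $\psi(q)=\int_0^q\ln(1/s)\,ds=q(1+\ln(1/q))$. Since $a_1\le k$, the first sum in (1) equals
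$$\eta a_1+\sum_{u\ge1}(q_u-q_{u-1})\ln(1/q_u)\le\varepsilon+\psi(q_\infty).$$
Since $b_v-b_{v-1}\le k(1+\eta)/(cW)\le2\varepsilon/c$, the second sum is at least
$$\sum_{v\ge1}(y_{v-1}-y_v)\ln\frac1{y_v}-\frac{2\varepsilon}c\ \ge\ \int_{y_\infty}^1\ln\frac1s\,ds-\frac{2\varepsilon}c\ =\ 1-y_\infty-y_\infty b_\infty-\frac{2\varepsilon}c.$$
Substituting both bounds into (1) and using $cb_\infty=kz_\infty$ gives
$$c(1-y_\infty)\le\psi(q_\infty)+3\varepsilon.\tag{2}$$

We apply (2) twice. First, $\psi\le1$ gives $y_\infty\ge2\varepsilon/c\ge\varepsilon$. Hence
$$q_\infty\le z_\infty=(c/k)\ln(1/y_\infty)\le1/20.$$
Second, $\psi(1/20)<1/5$, so (2) gives $y_\infty\ge1/2$. Thus $z_\infty\le\eta+e^{-k/2}\le\varepsilon/2$. ∎

*Proof of Proposition 6.* Put
$$L=\lceil W/\varepsilon\rceil,\qquad\nu=n/L,\qquad p=\frac{k}{(1+6\varepsilon)W\nu}.$$
Then $\eta^2\nu=\Omega(n^{1/3}/\log^3n)$ and $(1+6\varepsilon)(1-p)\ge c$.

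Create groups $1,\dots,L+W-1$, each with $\lceil(1+7\varepsilon)\nu\rceil$ cells. This is $(1+O(\varepsilon))n$ cells in total. An item chooses a uniform *position* $u\in\{1,\dots,L\}$. It then joins each cell of groups $u,\dots,u+W-1$ independently with probability $p$. We modify this distribution in Step 4.

**Step 1: Poissonization.** For the analysis, use only an independent $\mathrm{Poisson}((1+6\varepsilon)\nu)$ number of cells in each group. These can be coupled to a subset of the real cells, except with probability $O(L)e^{-\Omega(\varepsilon^2\nu)}$. Additional cells only help peeling.

Condition on the positions. For a set $S$ of items, let $N_S$ count the cells whose set of items is exactly $S$. The $N_S$ are independent Poisson variables. For $e\in X$, put
$$\lambda_e(X)=\sum_{S:\,S\cap X=\{e\}}\mathbb EN_S.$$
Suppose $X$ has $\nu x_u$ items at each position $u$. Using $1-p\ge e^{-p/(1-p)}$, an item $e\in X$ at position $u$ satisfies
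$$\lambda_e(X)\ \ge\ \sum_{v=u}^{u+W-1}(1+6\varepsilon)\nu p\,(1-p)^{\nu\sum_{j=0}^{W-1}x_{v-j}}\ \ge\ a_u(x).\tag{3}$$

**Step 2: independent thresholds.** Peel in rounds. Let $X_0$ be the set of all items. Obtain $X_{t+1}$ from $X_t$ by removing each $e$ for which some $S$ has $N_S>0$ and $S\cap X_t=\{e\}$. In the first round, items survive independently with probabilities $e^{-\lambda_e(X_0)}$.

Fix a trajectory $X_0,\dots,X_t$ with $t\ge1$. Whether it occurs depends only on the $N_S$ with $|S\cap X_{t-1}|\le1$. If it occurs, an item $e\in X_t$ is removed next exactly when $N_S>0$ for some $S$ with
$$S\cap X_t=\{e\}\quad\text{and}\quad|S\cap X_{t-1}|\ge2.$$
These families of sets are disjoint for different $e$, and their counts are independent of the conditioning. So the items of $X_t$ survive independently, with probabilities $e^{-(\lambda_e(X_t)-\lambda_e(X_{t-1}))}$.

Now take independent uniform variables $\xi_e\in[0,1]$ and run the process
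$$X_{t+1}=\{e\in X_t:\ \xi_e\le e^{-\lambda_e(X_t)}\}.$$
It has the same transition probabilities, so we may analyze it instead.

**Step 3: concentration.** Consider the event that, for every position $u$ and every $s\in[0,1]$, at most $\nu(s+\eta)$ items have position $u$ and $\xi_e\le s$. Apply Chernoff bounds, over the positions and thresholds together, on a grid of values of $s$ with mesh at most $\eta/2$. The event fails with probability at most $O(L/\eta)e^{-\Omega(\eta^2\nu)}$.

Every item of the final set $X$ has $\xi_e\le e^{-\lambda_e(X)}$. On the event above, (3) shows that the sequence $x$ associated with $X$ satisfies the hypothesis of Lemma 7. Hence $|X|\le\varepsilon n/2$.

**Step 4: truncation and completion.** The number of cells of an item is binomial with mean at most $2k$. It exceeds $12k$ with probability at most $2^{-12k}\le\varepsilon/4$. In that case, replace the item's set by the empty set. This does not obstruct any other item. It affects at most $\varepsilon n/2$ items, except with probability $e^{-\Omega(\varepsilon n)}$.

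So at most $D=\lceil\varepsilon n\rceil$ items remain unpeeled. Give every item an additional uniform cell in each of four new tables of size $64D$. By Lemma 4, the remaining items are peeled except with probability $D^{-2}\le n^{-5/3}$. All the other failure probabilities are superpolynomially small. ∎

## 4. The sketch

Call a vector *$n$-sparse* if it has at most $n$ nonzero entries, each $\pm1$. Define
$$E(U,n)=\min_{0<z\le1}\big[U\log(1+\kappa z)+n\log(1/z)\big].$$
We need four properties of this function.

* **(E1)** There are at most $2^{E(U,n)}$ $n$-sparse vectors on $[U]$, since $z^n\sum_{j\le n}\binom Uj\kappa^j\le(1+\kappa z)^U$.
* **(E2)** $E$ is nondecreasing in both arguments, and $E(sU,sn)=sE(U,n)$.
* **(E3)** If $U\ge n$, then $E(U,n)\le n\log(U/n)+3n$. To see this, take $z=n/(\kappa U)$.
* **(E4)** If $U\ge2n$ and $s\ge1$, then $E(U,n)+n\log s\le E(sU,n)$. Also, $E(V,d)\le\mathrm{OPT}+O(\log d)$.

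For (E4), the minimum is attained at $z=n/(\kappa(U-n))$, which gives
$$E(U,n)=n\log\frac{\kappa U}{n}+(U-n)\log\frac U{U-n}.$$
The last term increases with $U$, proving the first claim. The second follows from Stirling's formula.

A *$(U,n)$-scheme* is a random linear map from vectors on $[U]$ to $O(n)$ counters, together with a decoder. It has

* *failure* $\delta$ if each fixed $n$-sparse vector is recovered with probability at least $1-\delta$;
* *redundancy* $\rho\ge0$ if its counters have at most $E(U,n)+\rho n$ bits in total;
* *cost* $\tau\ge1$ if an update takes time at most $\tau$ and decoding takes time at most $\tau n$;
* *seed* $\sigma$ if its hash functions and tables occupy at most $\sigma$ words.

A decoder always returns an $n$-sparse vector, as a list of its nonzero entries. If it gets stuck, exceeds its time bound, or would return anything else, it returns zero. So it suffices to check running times on successful runs.

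Below, $n\le U\le V$, and $n$ is sufficiently large in terms of $C$.

### 4.1 Table lookup

**Lemma 8 (base).** Let $\ell=\lceil E(U,n)+\log n\rceil+1$, and suppose $\ell\le\log V$. There is a $(U,n)$-scheme with failure $1/n$, redundancy $O((\log n)/n)$, cost $O(1)$ and seed $O(U+n2^\ell)$.

*Proof.* Store a uniformly random table $h:[U]\to[2^\ell]$. The sketch of $f$ is the single counter $\sum_xf(x)h(x)$. A second table lists an $n$-sparse preimage of each counter value, when one exists.

Two distinct $n$-sparse vectors differ by $\pm1$ or $\pm2$ in some coordinate. So they collide with probability at most $2^{1-\ell}$. Now apply (E1) and a union bound. ∎

### 4.2 Shrinking the universe

**Lemma 9 (lift).** Let $n^{-1/6}\le\varepsilon\le1/10$. There is an integer $U'$ with $\min(U,n^3)\le U'\le\min(U,2n^3)$ such that any $(U',n)$-scheme with parameters $\delta,\rho,\tau,\sigma$ yields a $(U,n)$-scheme with

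* failure $\delta+2/n$,
* redundancy $\rho+O(\varepsilon\log(2U/n))$,
* cost $O(\tau+\log(1/\varepsilon))$, and
* seed $\sigma+O(n^4)$.

*Proof.* If $U<2n^3$, take $U'=U$. Otherwise, put $\ell=\lfloor\log(U/n^3)\rfloor$ and $U'=\lceil U/2^\ell\rceil$.

Write a key as $(i,y)\in\mathbb Z_{U'}\times[2^\ell]$. Its *identifier* is $j=i+g(y)$, where $g$ is a 2-wise hash into $\mathbb Z_{U'}$. The pair $(j,y)$ determines the key. For every $j\in\mathbb Z_{U'}$, store an independent sample $\Gamma(j)$ from Proposition 6. Each cell of that proposition is an $\ell$-bit counter.

To update a key with sign $s$, update its identifier $j$ with sign $s$ in the given scheme, and add $sy$ to every cell of $\Gamma(j)$.

Fix an $n$-sparse input. Distinct keys with the same $y$ have different identifiers. Keys with different $y$ have the same identifier with probability at most $2/U'$. So the identifiers of the support are distinct except with probability $1/n$.

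Condition on such a $g$. The given scheme recovers the identifiers and their signs, except with probability $\delta$. Their sets $\Gamma(j)$ are peelable, except with probability $1/n$. The decoder now knows these sets, so peeling recovers every $sy$, and hence every key, in time $O(n\log(1/\varepsilon))$.

The counters have at most $E(U',n)+\rho n+(1+O(\varepsilon))n\ell$ bits. Since $2^\ell U'\le(1+n^{-3})U$, properties (E4) and (E2) give
$$E(U',n)+n\ell\le(1+\varepsilon)E(U,n).$$
The redundancy bound follows from (E3) and $\ell\le\log(U/n)$. ∎

### 4.3 Shrinking the number of keys

**Lemma 10 (split).** Let $\log^3n\le m\le n^{1/4}$. There are integers $n'\in[m,3m]$ and $U'$ with
$$\big(1-O(m^{-1/3})\big)\,U/n\ \le\ U'/n'\ \le\ U/n$$
such that any $(U',n')$-scheme with failure at most $m^{-1/3}$ and parameters $\rho,\tau,\sigma$ yields a $(U,n)$-scheme with

* failure $n^{-C}$,
* redundancy $2\rho+O(m^{-1/3}\log U)$,
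* cost $O(\tau)$, and
* seed $O(\sigma\sqrt n+nm^{-1/3})$.

*Proof.* Put
$$G=\lceil\sqrt n\rceil,\quad S=\Big\lfloor\frac n{Gm}\Big\rfloor,\quad\mu=\frac n{GS}\in[m,2m],\quad n'=\lceil\mu+3\mu^{2/3}\rceil,\quad U'=\Big\lceil\frac U{GS}\Big\rceil.$$
Then $U\le GSU'\le(1+1/\mu)U$, and $GSn'/n$ lies between $1+3\mu^{-1/3}$ and $1+4\mu^{-1/3}$. This gives the stated bounds on $n'$ and $U'$.

**Construction.** Write a key as $(a,b,y)\in\mathbb Z_G\times\mathbb Z_S\times[U']$. Map it to $(a',b',y)$, where
$$a'=a+g(b,y),\qquad b'=b+g_{a'}(y).$$
Here $g$ is a $6(C+2)$-wise hash, and $g_0,\dots,g_{G-1}$ are independent 3-wise hashes. This map is a bijection, computable in both directions in constant time.

Call $a'$ the key's *segment* and $(a',b')$ its *block*. Each block keeps a sketch of its values $y$ under the given scheme. Blocks in the same segment share a seed, and different segments use independent seeds.

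We also keep the whole vector in an independent sketch from Lemma 5, with $c=2C+2$ and $D=\lceil c_1nm^{-1/3}\rceil$. Here $c_1$ is a large absolute constant.

By (E2) and (E3), the number of counter bits is at most
$$E(GSU',GSn')+\rho GSn'+O(D\log U)\le E(U,n)+2\rho n+O(nm^{-1/3}\log U).$$
The seed and update bounds are immediate.

**Segment loads.** Fix an $n$-sparse input $f$. The *load* of a segment or block is the number of keys of the support that it receives.

The load of a segment is a sum of $6(C+2)$-wise independent indicators, one for each pair $(b,y)$. Its mean is at most $(1+1/V)n/G$. Exceeding $(1+\mu^{-1/3})n/G$ requires a deviation of $\Omega(n^{5/12})$, which has probability $O(n^{-C-2})$ by [13]. So, except with probability $O(n^{-C-1})$, no segment exceeds this load. Fix such a $g$.

**Bad blocks.** A block is *bad* if its load exceeds $n'$ or its decoder errs. Its *weight* is its load plus $n'$.

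Take a support key in segment $a'$ with last coordinate $y$, and condition on $g_{a'}(y)$. The number of other support keys in its block is a sum of pairwise independent indicators, one for each $y'\ne y$. The mean is at most
$$(1+1/V)(1+\mu^{-1/3})\mu\le\mu+2\mu^{2/3},$$
and the variance is at most $2\mu$. By Chebyshev's inequality, the key lies in a block of load above $n'$ with probability at most $2\mu^{-1/3}$. Such a block has weight at most twice its load.

A block of load at most $n'$ has weight at most $2n'$, and is bad with probability at most $m^{-1/3}$. So the expected total weight of the bad blocks in one segment is $O(m^{-1/3}n/G)$.

These totals are independent across segments, and each is at most $4n/G$. By Hoeffding's inequality, their sum exceeds its mean by $nm^{-1/3}$ with probability at most
$$e^{-Gm^{-2/3}/8}\le e^{-n^{1/3}/8}.$$
Outside this event, the bad blocks have total weight at most $D$, provided $c_1$ is large enough.

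**Decoding.** Decode all blocks, invert the bijection, and discard keys outside $[U]$. Call the result $\hat f$. The vector $e=f-\hat f$ is supported in bad blocks. It has at most $D$ nonzero entries, all in $\{\pm1,\pm2\}$, and it is independent of the repair sketch's randomness.

Subtract $\hat f$ from the repair sketch in time $O(n)$, and decode $e$. Since $D\ge\sqrt n$, this fails with probability $O(n^{-C-1})$.

To form $\hat f+e$, sort the at most $2D$ entries of $e$ and $\hat f$ that lie in blocks where $e$ is nonzero. This takes time $O(D\log D)=O(n)$, because $m\ge\log^3n$. For large $n$, the total failure probability is at most $n^{-C}$. ∎

### 4.4 Proof of Theorem 1

Assume first that $d^{-1/60}\le\varepsilon\le1/10$. Apply the following reductions in order.

| Step | Instance | Reduction | Redundancy added |
|---|---|---|---|
| 1 | $(V,d)$ | split, $m=d^{1/10}$ | $O(d^{-1/30}\log V)$ |
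| 2 | $(U_1,n_1)$, $n_1=\Theta(d^{1/10})$ | lift with $\varepsilon$ | $O(\varepsilon\Lambda)$ |
| 3 | $(U_2,n_1)$, $U_2\le2n_1^3$ | split, $m=(\log d)^{12}$ | $O((\log d)^{-3})$ |
| 4 | $(U_3,n_2)$, $n_2=\Theta((\log d)^{12})$ | lift with $\max\{\varepsilon,(\log d)^{-2}\}$ | $O(\varepsilon\Lambda+1/\log d)$ |
| 5 | $(U_4,n_2)$, $U_4\le2n_2^3$ | split, $m=(\log d)^{0.9}$ | $O((\log d)^{-0.3}\log\log d)$ |
| 6 | $(U_5,n_3)$, $n_3=\Theta((\log d)^{0.9})$ | base | $O((\log d)^{-0.9}\log\log d)$ |

We check the hypotheses for large $d$.

* The ratio $U/n$ starts at $V/d\ge2$ and never increases. A split changes it by a factor $1-o(1)$. A lift either preserves it or leaves it at least $n^2$. So $1\le U/n\le V/d$ throughout.
* Each split has $\log^3n\le m\le n^{1/4}$.
* Each lift has parameter at least $n^{-1/6}$, since $n_1\ge d^{1/10}$ and $n_2\ge(\log d)^{12}$.
* In Step 6, $\ell=O((\log d)^{0.9}\log\log d)=o(\log d)$.
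* The scheme supplied to each split has failure at most $3/n'\le m^{-1/3}$.

There are six steps, so constant-factor losses accumulate to a constant. The resulting $(V,d)$-scheme has failure $d^{-C}$ and cost $O(\log(1/\varepsilon))$.

Since $\log V\le2\Lambda\log d$, we have $d^{-1/30}\log V=O(\varepsilon\Lambda)$. The redundancy is therefore
$$O\big(\varepsilon\Lambda+(\log d)^{-0.3}\log\log d\big).$$

The seed is $d^{o(1)}$ words at Steps 4–6, $O(d^{0.4})$ words at Steps 2–3, and $O(d^{29/30})$ words at Step 1. The last quantity is $O(\varepsilon d\Lambda)$ bits.

By (E4) and $d\Lambda\le\mathrm{OPT}$, the total size including the seed is
$$(1+O(\varepsilon))\,\mathrm{OPT}+o\big(d/(\log d)^{1/4}\big).$$
For the $\varepsilon$ of Theorem 1, run this construction with $\varepsilon$ divided by a sufficiently large constant.

The two parties share the seed. The decoder subtracts their $O(d)$ counters and decodes the $d$-sparse vector $\mathbf 1_A-\mathbf 1_B$. ∎

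## 5. Proof of Theorem 2

Suppose that every update of every legal sequence changes at most $t$ words in expectation. Put
$$q=\lceil\ln^2(1/\varepsilon)\rceil,\qquad K=q^2,\qquad m=\lfloor d/q\rfloor.$$
We take $\varepsilon_0$ small enough for the numerical estimates below.

Choose $K$ disjoint parts of $[V]$, each of size $\lfloor V/K\rfloor$. Let $X_j$ be a uniform $m$-subset of the $j$th part, independently for each $j$. For a set $J$ of indices, write $X_J=(X_j)_{j\in J}$, and write $X_{-J}$ for the remaining sets.

Let $F$ be the sketch after inserting $X_1,\dots,X_K$. Let $F_j$ be the sketch if we then delete $X_j$. Keys within a set are processed in increasing order. Thus $F_1,\dots,F_K$ are alternative continuations of one history.

Let $T_j$ be the set of addresses where $F_j$ differs from $F$. Then
$$\frac1K\sum_{j=1}^K\mathbb E|T_j|\le tm.\tag{4}$$
All entropies below are conditioned on $\omega$. Given $\omega$, every sketch is a function of $(X_1,\dots,X_K)$.

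**Step 1: the sketch is nearly full.** Let $|J|=q$. Then $X_J$ is uniform on its range and contains at most $d$ keys. Using $\binom Qm\ge(Q/m)^m$ and $1/d,1/\Lambda\le\varepsilon$,
$$H(X_J)\ge(d-q)(\Lambda-\log2q)\ge(1-2q\varepsilon)d\Lambda.$$
The decoder recovers $X_J$ from $F$ and $X_{-J}$ with probability at least $1-\varepsilon$. By Fano's inequality,
$$H(F\mid X_{-J})\ge I(F;X_J\mid X_{-J})\ge(1-\varepsilon)H(X_J)-1\ge I_0,\tag{5}$$
where $I_0=(1-3q\varepsilon)d\Lambda$. In particular, $Mw\ge I_0\ge d\Lambda/2$.

On the other hand, $Mw\le(1+\varepsilon)d(\Lambda+3)\le(1+5\varepsilon)d\Lambda$. So $R:=Mw-I_0$ satisfies
$$0\le R\le8q\varepsilon Mw.\tag{6}$$

**Step 2: the sketch nearly forgets deleted keys.** Fix $j$, and choose a $q$-set $J$ not containing $j$. The decoder recovers $X_J$ from $F_j$ and $X_{-(J\cup\{j\})}$ with probability at least $1-\varepsilon$. As in (5),
$$I(F_j;X_{-j})\ge I(F_j;X_J\mid X_{-(J\cup\{j\})})\ge I_0.$$
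Since $H(F_j)\le Mw$, it follows that
$$H(F_j\mid X_{-j})\le R.\tag{7}$$

**Step 3: few words survive $q$ alternative deletions.** Fix a $q$-set $J$. Let $P_J$ be the set of addresses outside $\bigcup_{j\in J}T_j$. Let $Z$ consist of $P_J$ together with the contents of $F$ on $P_J$.

For each $j\in J$, the variable $Z$ is determined by $P_J$ and $F_j$. The set $P_J$ can be described in $M$ bits. So (7) gives
$$H(Z\mid X_{-j})\le M+R\qquad(j\in J).$$

The variable $Z$ is a function of the independent variables $X_1,\dots,X_K$. By the chain rule,
$$\begin{aligned}
H(Z\mid X_{-J})&=\sum_{j\in J}I\big(Z;X_j\mid X_{-J},(X_i)_{i\in J,\,i<j}\big)\\
&\le\sum_{j\in J}I(Z;X_j\mid X_{-j})\ \le\ q(M+R).
\end{aligned}$$
The first inequality holds because conditioning on more of the $X_i$ leaves the entropy of $X_j$ unchanged, and cannot increase its entropy given $Z$.

The sketch $F$ is determined by $Z$ and its contents outside $P_J$. Together with (5), this gives
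$$Mw-R\le H(F\mid X_{-J})\le q(M+R)+w\,(M-\mathbb E|P_J|).$$
Using (6) and $1/w\le\varepsilon$, we obtain
$$\frac{\mathbb E|P_J|}M\le\frac{(q+1)R+qM}{Mw}\le17q^2\varepsilon.\tag{8}$$

**Step 4: cheap updates leave many words unchanged.** Now choose $J$ uniformly among the $q$-sets. An address that lies in exactly $r$ of the sets $T_j$ belongs to $P_J$ with probability
$$\binom{K-r}q\Big/\binom Kq\ \ge\ \Big(1-\frac r{K-q}\Big)_+^q.$$
The right side is convex and nonincreasing in $r$. By (4), the mean of $r$ over addresses, inputs and $\omega$ is at most $Ktm/M$. Also, $Km/(K-q)\le d/(q-1)$. Jensen's inequality and (8) therefore give
$$\Big(1-\frac{td}{(q-1)M}\Big)_+^q\le17q^2\varepsilon.$$

Put $\lambda=\ln(1/(17q^2\varepsilon))$. Then $\lambda=\ln(1/\varepsilon)-O(\ln\ln(1/\varepsilon))$ and $0<\lambda\le\sqrt q$. Hence
$$\frac{td}M\ge(q-1)(1-e^{-\lambda/q})\ge\lambda-\frac\lambda q-\frac{\lambda^2}{2q}\ge\lambda-2.$$
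Finally, $M/d\ge(1-3q\varepsilon)\Lambda/w$ by Step 1, and $q\varepsilon\lambda=O(1)$. This proves the stated bound on $t$.

**Amortized cost.** Suppose only that every legal sequence of $N$ updates changes at most $tN+N_0$ words in expectation, where $N_0$ does not depend on $N$.

After inserting $X_1,\dots,X_K$, perform $L$ rounds. Each round chooses an independent uniform index $j$, deletes $X_j$, and reinserts it. As $L\to\infty$, the average expected cost of a round is at most $2tm+o(1)$.

So there is a round, and a fixed choice of the earlier indices, for which the expected cost of that round is at most $2tm+o(1)$. Here the expectation is over the sets, $\omega$, and the round's own index.

Let $F$ be the sketch at the start of that round, and define $F_j$ and $T_j$ from it as before. Then (4) holds with $2t+o(1)$ in place of $t$. Steps 1–4 apply unchanged, and letting $L\to\infty$ gives half of the bound. ∎
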